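\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\title{Soft masses for matter in $N=4$ supergravity\\ with four arbitrary breaking scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask whether $N=4$ supergravity can be spontaneously broken at four unrelated scales, with zero cosmological term, in such a way that the matter multiplets acquire masses. The known hidden sector with four scales leaves the matter massless. We construct a nilpotent gauging with eight hidden vector multiplets whose potential has a Minkowski local minimum with soft masses for any number of matter multiplets. It includes the breaking $N=4\to N=1$ with three arbitrary scales. Together with the Scherk--Schwarz model, it realizes every gravitino spectrum for which soft masses are possible in gaugings of $SO(6,n)$.
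\end{abstract}

\section{Introduction}

Tsokur and Zinoviev \cite{TZ} coupled $N=4$ supergravity to vector multiplets so that supersymmetry breaks at four arbitrary scales with zero cosmological term. They also found that the breaking generates no masses for the matter multiplets, and left open whether another gauging does. Their model was later recognized as the effective theory of the type IIB orientifold $T^6/\mathbb Z_2$ with fluxes \cite{DFV}. There the same defect appears as the absence of soft terms on D3-branes \cite{D3}. The Scherk--Schwarz gauging \cite{SS} does generate soft terms, but its gravitino masses are equal in pairs. As far as we know, no model with both properties has been found.

In this paper we construct one and determine which spectra are possible. As in \cite{TZ}, the gauge group acts inside $SO(6,n)$. A matter multiplet is an abelian vector multiplet that takes no part in the gauging. Our result is the following.

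\begin{quote}\it
Let $M_1\ge M_2\ge M_3\ge M_4\ge0$, and fix any positive number of matter multiplets. There is a gauging whose potential has a local minimum with $V=0$, gravitino masses $M_i$ and nonzero matter masses if and only if
\begin{equation}\label{crit}
M_3>0\qquad\text{or}\qquad M_1=M_2>0 .
\end{equation}
\end{quote}

Spectra with $M_1=M_2$ and $M_3=M_4$ are covered by \cite{SS}. For all other spectra with $M_3>0$ we give the gauging explicitly. Its soft mass $\mu$ is a fifth free parameter, required only to be small enough. The price is one relation among the couplings, which we discuss in the Conclusion.

\section{General gaugings}

We use the formulation of \cite{SW,DLNT}. The scalars parametrize
$SL(2)/SO(2)\times SO(6,n)/(SO(6)\times SO(n))$. The metric is $\eta=\mathrm{diag}(-1_6,+1_n)$, the index splits as $M=(I,a)$, and the basis vectors are $e^I,\tilde e^a$. A gauging inside $SO(6,n)$ is a pair of real three-forms $f_\pm$. In terms of $F=f_++if_-$, it is consistent if and only if (\cite{SW}, eq.~(2.20))
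\begin{equation}\label{qc}
F_{R[MN}F_{PQ]}{}^R=0,\qquad F_{R[MN}\bar F_{PQ]}{}^R=0,\qquad
F_{MNR}\bar F_{PQ}{}^R\ \text{is real}.
\end{equation}

The potential at any point equals the potential at the origin for an $SL(2)\times SO(6,n)$ transform of $F$. We therefore put the vacuum at the origin and solve for $F$, as in \cite{DGR}. At the origin, eq.~(2.11) of \cite{SW} reads
\begin{align}
V&=\tfrac12\big(\|F_{IJa}\|^2-\|F_{IJK}\|^2\big)-2f_+\wedge f_-\nonumber\\
 &=\tfrac12\big(\|F_{IJa}\|^2-3\|G^+\|^2+\|G^-\|^2\big).\label{V}
\end{align}
The norms run over independent components, and the wedge product is taken in $\mathbb R^6$. The forms $G^\pm$ are the two duality components of $F_{IJK}$, labelled so that $\|G^+\|^2-\|G^-\|^2=2f_+\wedge f_-$.

We need three facts about the fermions \cite{SW,DLNT,HLS}.
\begin{enumerate}
\item Contracting $\bar F_{IJK}$ and $F_{IJK}$ with $\Gamma^{IJK}$ gives symmetric $4\times4$ matrices $A_1$ and $A_2$. They depend only on $G^+$ and $G^-$, respectively.
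\item The gravitino masses $M_i$ are proportional to the singular values of $A_1$, and the fermion masses $\mu_i$ of a matter multiplet to those of $A_2$. The normalization is $\sum M_i^2=2\|G^+\|^2$ and $\sum\mu_i^2=2\|G^-\|^2$.
\item When $V=0$, the Ward identity implies that a null spinor of $A_1$ is also annihilated by $A_2$ and by all $F_{IJa}\Gamma^{IJ}$. It is then an unbroken supersymmetry.
\end{enumerate}

Three kinds of Minkowski vacua are relevant here. The first has a semisimple gauge group with adjusted couplings, and can give $N=1$ \cite{Wag}.

The second has two scales \cite{SS,PZ}. The simplest example is
\begin{equation}\label{ss}
F=u\wedge B,\qquad u=e^1+\tilde e^1,\qquad B=b_1e^2\wedge e^3+b_2e^5\wedge e^6 .
\end{equation}
The stabilizer of the null line through $u$ is transitive on the scalar manifold and preserves the form $u\wedge B$. Equation (\ref{V}) then gives $V=\frac12\|B_{Ia}\|^2\ge0$, with $V=0$ at the origin. Since $F$ is real, $\mu_i=M_i$, and these masses are $|b_1\pm b_2|/2$, each taken twice.

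The third is the model of \cite{TZ,DFV}, in which all three legs of $F$ lie in a null six-plane. Then $\|F_{IJa}\|^2=3\|F_{IJK}\|^2$, so $V=2\|G^-\|^2$. The vanishing of $V$ is therefore the same condition as the vanishing of the soft masses. Soft terms do arise on other branes in no-scale backgrounds \cite{other}, but those constructions are not $N=4$ gaugings with four scales.

\section{Hidden sector}

We keep only a null four-plane, spanned by $u^r=e^r+\tilde e^r$, $r=3,\dots,6$. The remaining basis vectors are $x^1=e^1$, $x^2=e^2$ and $k=n-4$ of the $\tilde e$'s, which we now call $x^a$. Take
\begin{equation}\label{ans}
F=\sum_A x^A\wedge\beta_A,\qquad \beta_A=\tfrac12\beta_{Ars}\,u^r\wedge u^s,
\end{equation}
with complex $\beta_A$. The gauge algebra is two-step nilpotent. Algebras of this kind arise from fluxes on the $T^4\times T^2$ orientifold \cite{AFT}. We allow general complex $\beta_A$ and more vector multiplets than occur there.

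In orthonormal real bases of self-dual and anti-self-dual two-forms, write a two-form as $(v_+,\bar v_-)$. We represent it by $v=(v_+,v_-)\in\mathbb C^3\oplus\mathbb C^3$. Define $m,\gamma,v^a\in\mathbb C^6$ by
\[
\beta_1\leftrightarrow\tfrac12(m+\gamma),\qquad
\beta_2\leftrightarrow\tfrac i2(m-\gamma),\qquad
\beta_a\leftrightarrow\tfrac1{\sqrt2}v^a ,
\]
and introduce the $SO(2,k)$ invariant matrices
\[
h=mm^\dagger+\gamma\gamma^\dagger-\sum_a v^av^{a\dagger},\qquad
d=m\gamma^T+\gamma m^T-\sum_a v^av^{aT}.
\]
The $u^r$ are null, so only the index $A$ is contracted in (\ref{qc}). The constraints say that $\eta^{AB}\beta_A\wedge\beta_B$ and $\eta^{AB}\beta_A\wedge\bar\beta_B$ vanish and that $\eta^{AB}\beta_A\otimes\bar\beta_B$ is real. In $3\times3$ blocks,
\begin{equation}\label{qc2}
h_{++},\ h_{--},\ d_{+-}\ \text{real},\qquad
\tr h_{++}=\tr h_{--},\qquad \tr d_{++}=(\tr d_{--})^* .
\end{equation}

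For (\ref{ans}) we have
\[
\|F_{IJK}\|^2=\tfrac12(|m|^2+|\gamma|^2),\qquad
f_+\wedge f_-=\tfrac14(|m|^2-|\gamma|^2),
\]
and $\|F_{IJa}\|^2=2\|F_{IJK}\|^2+\frac12\sum_a|v^a|^2$. The potential at the origin is therefore
\begin{equation}\label{U}
U=\tfrac14\Big(3|\gamma|^2-|m|^2+\sum_a|v^a|^2\Big)=|\gamma|^2-\tfrac14\tr h .
\end{equation}
Also $G^+=\frac12(e^1+ie^2)\wedge m_++\frac12(e^1-ie^2)\wedge\bar m_-$. By $Spin(4)$ covariance, $A_1$ consists of two symmetric $2\times2$ blocks, given by the triplets $m_\pm$. The two masses in each block satisfy
\begin{equation}\label{mass}
M^2+M'^2=|m_\pm|^2,\qquad 2MM'=|m_\pm\cdot m_\pm| .
\end{equation}
The same formulas with $\gamma$ in place of $m$ give the $\mu_i$.

Next we restore the scalar fields. The stabilizer of the null four-plane is parabolic, so it is transitive on the $SO(6,n)$ coset. It acts on $F$ in three ways.
\begin{itemize}
\item The unipotent part shifts $x^A$ by combinations of the $u^r$. This adds to $F$ a three-form $H$ made of the $u^r$ alone. Such a form has no cross term with (\ref{ans}) in (\ref{V}), and it contributes $\|H\|^2$.
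\item The centre of $GL(4)$ multiplies all $\beta_A$ by a number $\lambda>0$.
\item The rest is $SL(4)\times SO(2,k)$, and it preserves the form (\ref{ans}).
\end{itemize}
Hence the full potential is
\begin{equation}\label{full}
V=\lambda^2U+\|H\|^2 ,
\end{equation}
where $U$ is (\ref{U}) evaluated on the $SL(2)\times SL(4)\times SO(2,k)$ transform of $(m,\gamma,v^a)$. A local minimum of $U$ with value zero is thus a local minimum of $V$ with respect to all $6n+2$ scalars.

The noncompact generators of the last group have parameters $\varphi\in\mathbb C$, a real $3\times3$ matrix $X$, and $\xi\in\mathbb C^k$. The field $\xi$ has kinetic term $-|\partial\xi|^2$. The generators act by
\begin{gather}
\delta m=K\bar\gamma+\xi^{a*}v^a,\qquad
\delta\gamma=K\bar m+\xi^av^a,\qquad
\delta v^a=K\bar v^a+\xi^am+\xi^{a*}\gamma,\nonumber\\
\delta h=K\bar d+d\bar K,\qquad \delta d=K\bar h+hK,\qquad
K=\begin{pmatrix}\varphi&X\\X^T&\varphi^*\end{pmatrix}.\label{var}
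\end{gather}
Finite transformations are obtained by exponentiation.

In each $\mathbb C^3$ we use the unitary basis $f=(1,i,0)/\sqrt2$, $\bar f$, $\hat n=(0,0,1)$. The components are labelled $v=(v_0,v_1,v_\perp;v_2,v_3,v_{\perp'})$. Then $v_+\cdot v'_+=v_0v_1'+v_1v_0'+v_\perp v'_\perp$ and $(\bar v)_0=v_1^*$, and similarly in the second block.

By (\ref{qc2}), $h_{00}=h_{11}$ and $\tr h=4h_{00}+2h_{\perp\perp}$. At every point we therefore have
\begin{equation}\label{U1}
U=|\gamma_1|^2+|\gamma_\perp|^2+|\gamma_-|^2+\sum_a|v_0^a|^2-|m_0|^2-\tfrac12h_{\perp\perp}.
\end{equation}
This is an $N=1$ type rewriting in the spirit of \cite{DKPZ}. We choose the gauging so that the first four terms vanish at the origin.

From now on assume that $M_3>0$ and that the masses are not equal in pairs. Then
\begin{equation}\label{order}
M_2M_4<M_1M_3,\qquad \Delta\equiv M_1-M_4>0 .
\end{equation}
With $\mu>0$ and a real number $w$ to be fixed below, put
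\begin{gather}
\gamma=(\mu,0,0;0,0,0),\qquad m=(w,m_1,s;M_2,M_3,0),\nonumber\\
v^a=(0,P^a,R^a;Q_2^a,Q_3^a,0),\label{data}\\
m_1=\Delta+w,\qquad s^2=2M_1M_4-2wm_1 .\nonumber
\end{gather}
By (\ref{mass}), the first block has masses $M_1,M_4$ and the second has $M_2,M_3$.

We require the vectors $P,R,Q_j\in\mathbb C^k$, $j=2,3$, to satisfy
\begin{gather}
|P|^2=m_1^2-w^2-\mu^2,\qquad |R|^2=s^2+2w^2,\qquad |Q_j|^2=M_j^2-\mu^2,\nonumber\\
P\cdot Q_2=-\mu M_3,\qquad P\cdot Q_3=-\mu M_2,\qquad Q_2\cdot Q_3=-\mu m_1,\label{gram}\\
P\cdot R^*=s\Delta,\qquad R\cdot R=R\cdot Q_j=0 .\nonumber
\end{gather}
These equations give
\begin{gather}
h_{00}=h_{11}=\mu^2+w^2,\quad h_{\perp\perp}=-2w^2,\quad
h_{0\perp}=h_{1\perp}=ws,\quad h_{22}=h_{33}=\mu^2,\nonumber\\
d_{02}=d_{13}=\mu M_2,\quad d_{03}=d_{12}=\mu M_3,\quad
d_{01}=d_{23}=\mu m_1,\label{hd}\\
d_{\perp\perp}=d_{\perp j}=0 .\nonumber
\end{gather}
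Together with the vanishing of all $\perp'$ components, this is exactly what (\ref{qc2}) requires. So the gauging is consistent.

Four of the $k$ directions suffice to solve (\ref{gram}). Let $\epsilon_1,\dots,\epsilon_4$ be real and orthonormal, and let $\theta=(\epsilon_3+i\epsilon_4)/\sqrt2$. Choose real parameters $\tau$ and $\nu$ with $0<\nu<M_3$, and set
\begin{align}
Q_2&=(M_2-\nu)\theta+\lambda_2\epsilon_1,& R&=\rho\,\theta,\label{sol}\\
Q_3&=(M_3-\nu)\theta+c\,\epsilon_1+\lambda_3\epsilon_2,&
P&=p\,\theta+\mu(\tau\theta^*+y_1\epsilon_1+y_2\epsilon_2),\nonumber
\end{align}
where
\begin{gather*}
\lambda_2^2=\nu(2M_2-\nu)-\mu^2,\qquad c=-\frac{\mu m_1}{\lambda_2},\qquad
\lambda_3^2=\nu(2M_3-\nu)-\mu^2-c^2,\\
y_1=-\frac{M_3+\tau(M_2-\nu)}{\lambda_2},\qquad
y_2=-\frac{M_2+\tau(M_3-\nu)+cy_1}{\lambda_3},\\
\rho^2=s^2+2w^2 .
\end{gather*}
Only the equations for $|P|^2$ and $P\cdot R^*$ remain. Write $Y=1+\tau^2+y_1^2+y_2^2$.

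If $M_4=0$, they are solved by $w=s=\rho=0$ and $p^2=M_1^2-\mu^2Y$. If $M_4>0$, they become
\[
p=\frac{s\Delta}{\rho},\qquad 2w\Delta+\frac{2w^2\Delta^2}{\rho^2}=\mu^2Y .
\]
Since $\Delta>0$, the implicit function theorem gives a solution
\[
w=\frac{\mu^2Y}{2\Delta}+O(\mu^4)
\]
for all small $\mu$. The hidden sector contains $4+4$ vector multiplets. The other $k-4$ multiplets do not appear in $F$ and are the matter.

\section{Supersymmetry breaking}

The origin is a Minkowski stationary point. Indeed, the first four terms of (\ref{U1}) vanish there together with their first derivatives. The last two add up to $-w^2+w^2=0$. Equation (\ref{var}) gives $\delta m_0=0$, and it gives $\delta h_{\perp\perp}=0$ because $d_{\perp\perp}=d_{\perp j}=0$. It remains to show that the quadratic part $U_2$ of $U$ is positive.

We first separate the third column $b=X\hat n$ of $X$. The data (\ref{data}) are even under reflection of the $\perp'$ axis, so $b$ does not mix with the other fields. The quantity $|m|^2-|\gamma|^2$ is invariant under $K$. Equation (\ref{U}) then gives
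\begin{equation}\label{b}
U_2(b)=\tfrac12\Big(|b\cdot m_+|^2+|b\cdot\gamma_+|^2+\sum_a|b\cdot v_+^a|^2\Big).
\end{equation}
For $M_4>0$ we have $s\ne0$, and this form is positive definite. For $M_4=0$ its only null direction is $b\parallel\hat n$. That direction generates an exact symmetry of $F$, because all $\perp$ and $\perp'$ components vanish.

Now put $b=0$ and write
\[
X^Tf=(z_2,z_3,0),\qquad x\equiv X^T\hat n=(t,t^*,0).
\]
From (\ref{var}),
\begin{align}
\delta\gamma_1&=w\varphi+M_2z_2+M_3z_3+\xi\cdot P,\nonumber\\
\delta\gamma_\perp&=s\varphi+M_2t+M_3t^*+\xi\cdot R,\nonumber\\
\delta\gamma_2&=m_1z_2+wz_3^*+st+M_3\varphi^*+\xi\cdot Q_2,\label{lin}\\
\delta\gamma_3&=m_1z_3+wz_2^*+st^*+M_2\varphi^*+\xi\cdot Q_3,\nonumber\\
(\delta v_0)^*&=\varphi^*P+z_2Q_3+z_3Q_2+\mu\xi+w\xi^* .\nonumber
\end{align}
The second order part of $h$ is $K\bar h\bar K+\frac12(K\bar Kh+hK\bar K)$. Its $\perp\perp$ component is
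\[
x^Th_{--}x+4\re(\varphi\,x\cdot h_{-\perp})+2|\varphi|^2h_{\perp\perp}
+\re(XX^Th_{++})_{\perp\perp}.
\]
By (\ref{hd}), the last two terms are proportional to $w$. The second order part of $m_0$ is $\frac12(w|\xi|^2+\mu\,\xi^*\!\cdot\xi^*)$ plus terms containing $K$. Inserting these in (\ref{U1}) gives
\begin{align}
U_2={}&|\delta\gamma_1|^2+|\delta\gamma_\perp|^2+|\delta\gamma_2|^2+|\delta\gamma_3|^2+|\delta v_0|^2\nonumber\\
&-\mu^2|t|^2-h_{23}\re t^2-2\re\big[\varphi(h_{3\perp}t+h_{2\perp}t^*)\big]\label{U2}\\
&-w^2|\xi|^2-\mu w\re\xi\cdot\xi+w\,r .\nonumber
\end{align}
Here $r$ is a quadratic form with terms of type $KK$ and $K\xi^av^a$ only. Its coefficients stay bounded as $\mu\to0$.

\paragraph{Matter fields.}
The matter components of $\xi$ decouple in (\ref{U2}). Each contributes $\mu^2|\xi|^2+\mu w\re\xi^2$. The other four scalars of a matter multiplet do not appear in (\ref{full}). Together with (\ref{mass}), this gives the spectrum of every matter multiplet:
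\begin{equation}\label{soft}
\mu_i=(\mu,0,0,0),\qquad
m^2_{\rm scalar}=(\mu^2+\mu w,\ \mu^2-\mu w,\ 0,0,0,0).
\end{equation}
Since $w=O(\mu^2)$, both nonzero squared masses are positive for small $\mu$.

\paragraph{Complete breaking, $M_4>0$.}
One hidden field becomes light as $\mu\to0$, so we rescale it. Write the hidden part of $\xi$ as
\[
\xi=\xi_1\epsilon_1+\xi_2\epsilon_2+A\,\theta^*+\mu^{-1}\zeta\,\theta .
\]
For $\mu>0$ this is an invertible change of variables. In these variables $U_2$ has a limit as $\mu\to0$. Positive definiteness is an open condition, so it suffices to establish it for the limit.

In the limit, the last line of (\ref{U2}) vanishes. With $S=M_2+M_3$ we have
\begin{gather*}
m_1=p=\Delta,\qquad \rho=s=\sqrt{2M_1M_4},\qquad c=0,\qquad \lambda_j^2=\nu(2M_j-\nu),\\
h_{23}=\nu(S-\nu),\qquad h_{2\perp}=h_{3\perp}=\nu s .
\end{gather*}
Hence
\begin{equation}\label{lim}
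U_2\to\sum_{i=1}^7|L_i|^2-\nu(S-\nu)\re t^2-4\nu s\,\re\varphi\,\re t ,
\end{equation}
where
\begin{align*}
L_1&=M_2z_2+M_3z_3+\Delta A+\tau\zeta,& L_4&=\lambda_3z_2,\\
L_2&=s\varphi+M_2t+M_3t^*+sA,& L_5&=\lambda_2z_3,\\
L_3&=\Delta\varphi^*+(M_3-\nu)z_2+(M_2-\nu)z_3+\zeta .
\end{align*}
The remaining two are $L_6=\delta\gamma_2=\lambda_2\xi_1+\dots$ and $L_7=\delta\gamma_3=\lambda_3\xi_2+\dots$. They are the only terms that contain $\xi_1$ and $\xi_2$.

Define
\[
\sigma=\frac s\Delta,\qquad
\alpha_2=\frac{M_2-\tau(M_3-\nu)}{\lambda_3},\qquad
\alpha_3=\frac{M_3-\tau(M_2-\nu)}{\lambda_2}.
\]
The fields $A,\zeta,z_2,z_3$ cancel in the combination
\[
L_2-\sigma(L_1-\tau L_3-\alpha_2L_4-\alpha_3L_5)=s(\varphi+\tau\varphi^*)+M_2t+M_3t^* .
\]
Put $s\varphi=D_1+iD_2$ and $t=t_1+it_2$. By the Cauchy--Schwarz inequality, (\ref{lim}) is at least $q_1+q_2$, where
\begin{align*}
q_1&=\kappa\big[(1+\tau)D_1+St_1\big]^2-4\nu D_1t_1-\nu(S-\nu)t_1^2,\\
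q_2&=\kappa\big[(1-\tau)D_2+(M_2-M_3)t_2\big]^2+\nu(S-\nu)t_2^2,\\
\kappa^{-1}&=1+\sigma^2(1+\tau^2+\alpha_2^2+\alpha_3^2).
\end{align*}

The form $q_2$ is positive definite for every $\tau\ne1$. At $\tau=1$ the determinant of $q_1$ equals $4\nu[\kappa(S+\nu)-\nu]$. So $q_1$ is positive definite there if
\begin{equation}\label{ineq}
\nu\sigma^2(2+\alpha_2^2+\alpha_3^2)<S .
\end{equation}
As $\nu\to0$, the left side of (\ref{ineq}) tends to
\[
S\,\frac{M_1M_4}{(M_1-M_4)^2}\,\frac{(M_2-M_3)^2}{M_2M_3}.
\]
This is smaller than $S$ precisely when $M_2/M_3<M_1/M_4$, which is (\ref{order}). It is the reason for placing the heaviest and the lightest gravitino in the same block.

We can therefore fix $\nu$ small enough for (\ref{ineq}) to hold, and then fix $\tau\ne1$ close to $1$. Both $q_1$ and $q_2$ are then positive definite, so (\ref{lim}) is nonnegative. It can vanish only if $\varphi=t=0$ and all $L_i=0$. These conditions give in turn $z_j=0$, $\zeta=0$, $A=0$ and $\xi_1=\xi_2=0$. Thus $U$ has a nondegenerate minimum at the origin for all sufficiently small $\mu>0$.

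\paragraph{Partial breaking, $M_4=0$.}
Now $w=s=0$ and $R=0$, and one supersymmetry is unbroken. Take any $\nu\in(0,M_3)$ and any $\tau\ne0$. The field $t$ decouples in (\ref{U2}). As $\mu\to0$ its quadratic form tends to
\[
\big[S^2-\nu(S-\nu)\big]t_1^2+\big[(M_2-M_3)^2+\nu(S-\nu)\big]t_2^2 ,
\]
which is positive definite.

The rest of $U_2$ is a sum of squares. If it vanishes, the last line of (\ref{lin}) gives $\mu\xi=-(\varphi^*P+z_2Q_3+z_3Q_2)$. By (\ref{gram}), the equations $\delta\gamma_1=\delta\gamma_2=\delta\gamma_3=0$ then become
\[
\begin{pmatrix}
-P\cdot P/\mu&2M_2&2M_3\\
2M_2&-Q_3\cdot Q_3/\mu&2M_1\\
2M_3&2M_1&-Q_2\cdot Q_2/\mu
\end{pmatrix}
\begin{pmatrix}\varphi^*\\z_2\\z_3\end{pmatrix}=0 .
\]
We have $P\cdot P=2\mu\tau M_1+O(\mu^2)$ and $Q_j\cdot Q_j\to\lambda_j^2$. The determinant is therefore $-2\tau M_1\lambda_2^2\lambda_3^2/\mu^2+O(1/\mu)$, which is nonzero for small $\mu$. So $U_2$ is positive definite apart from the symmetry direction found below (\ref{b}). The function $U$ is constant along the orbits of that symmetry, and the origin is again a local minimum.

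\medskip
Hence every spectrum with $M_3>0$ that is not equal in pairs occurs at a Minkowski local minimum with the soft masses (\ref{soft}). Nonzero spectra that are equal in pairs occur in (\ref{ss}). The Appendix shows that the remaining spectra admit no soft masses. This proves the statement (\ref{crit}).

The matter multiplets may also be placed in the adjoint representation of a compact group, by adding its structure constants to $F$. They have no index in common with (\ref{ans}), so (\ref{qc}) still holds. They enter $V$ only from cubic order on, so the masses found above are unchanged. For $M_4=0$ this gives an $N=1$ vacuum with any compact gauge group, in which one of the three adjoint chiral multiplets has mass $\mu$. For $M_4>0$ we claim only the absence of tachyons in the non-abelian case. The cubic couplings and the splitting $\pm\mu w$ can then produce a negative quartic term for the massless scalars.

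\section{Conclusion}

Four arbitrary breaking scales, a zero cosmological term and soft masses for matter are compatible in $N=4$ supergravity. The same family of gaugings contains the breaking to $N=1$ with three arbitrary scales. Among gaugings of $SO(6,n)$, soft masses are excluded only when at least two supersymmetries survive and the other two gravitini do not share a common nonzero mass.

The result also explains the defect of \cite{TZ}. Suppose that $F$ is linear in four parameters which are the diagonal entries of the gravitino mass matrix, and that the origin is a Minkowski vacuum for all their values. Each parameter alone gives $N=3$, so $G^-=0$ for it by the Appendix. By linearity $G^-=0$ for the whole family. Soft masses thus require a nonlinear solution of the constraints, such as (\ref{sol}).

In two respects the model is weaker than that of \cite{TZ}. We have proved a local minimum, and not that $V\ge0$ everywhere. Also, although the overall scale $\lambda$ is undetermined as in no-scale models, the vanishing of $U$ at its minimum is one relation among the couplings, and no symmetry enforces it. Whether this relation can be avoided with four scales and soft masses remains open.

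\appendix
\section{Two massless gravitini}

Consider a Minkowski vacuum of any gauging (\ref{qc}) with $M_3=M_4=0$. We show that $G^-\ne0$ forces $M_1=M_2>0$. For electric gaugings the equality of the two masses was found in \cite{HLS}.

The two massless spinors select a splitting $\mathbb R^6=\mathbb R^2\oplus\mathbb R^4$. Let $z,\bar z$ be a null basis of the complexified $\mathbb R^2$ with $z\cdot\bar z=1$. Orient $\mathbb R^4$ so that its anti-self-dual generators act on the two massive spinors.

By the Ward identity, $A_1$ and $A_2$ are supported on the massive block, and each traceless matrix $F_{IJa}\Gamma^{IJ}$ annihilates the massless spinors. After a possible exchange of $z$ and $\bar z$, this means
\[
F|_{\mathbb R^6}=z\wedge\alpha+\bar z\wedge\alpha',\qquad F_a=\omega_a+z\wedge c_a .
\]
Here $F_a$ is the two-form $F_{IJa}$, the forms $\alpha,\alpha',\omega_a$ are complex and anti-self-dual on $\mathbb R^4$, and $c_a\in\mathbb C^4$. One of the two terms in $F|_{\mathbb R^6}$ is $G^+$ and the other is $G^-$.

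Since $z$ is null, $F_a(z,\cdot)=0$. Also $F(z,\bar z,\cdot)=0$. Let $r,r'$ be directions in $\mathbb R^4$. Evaluate the first constraint in (\ref{qc}) on $(z,\bar z,r,r')$ and the third on $(z,r,z,r')$. The $F_a$ drop out of both, and we obtain
\[
[\alpha,\alpha']=0,\qquad[\bar\alpha,\alpha']=0
\]
as $4\times4$ matrices. Conjugating the second relation gives $[\alpha,\bar\alpha']=0$.

Let $g$ be the one of $\alpha,\alpha'$ that belongs to $G^+$, and suppose that the other is nonzero. That other form commutes with both $g$ and $\bar g$. A nonzero element of $sl(2,\mathbb C)$ has a one-dimensional centralizer, so $g$ is a complex multiple of a real form. Then $|g\cdot g|=|g|^2$, and $M_1=M_2$ by (\ref{mass}). These two masses cannot vanish, because $A_1=0$ and the Ward identity would give $G^-=0$.

Thus $G^-=0$ whenever (\ref{crit}) fails. The matter fermions are then massless, and unbroken supersymmetry makes the matter scalars massless as well.

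\end{document}
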